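\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks}

\title[Necklaces and multisets by rounding]{From zero-sum multisets to necklaces by rounding down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Nc}{\mathcal N}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
For coprime $q$ and $n$, Chan proved that there are as many $q$-colored
necklaces of length $n$ as zero-sum multisets of integers modulo $n$ with all
multiplicities below $q$. For prime powers $q$ he also gave a bijection, which
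solved a problem of Stanley. We give short proofs of both results. Our
bijection is a closed formula. It works because both sets are indexed by the
same boxes of integer vectors, and a multiset is sent to its index by dividing
and rounding down. The same argument covers every $q$ coprime to $n$ and every
value of the sum.
\end{abstract}

\maketitle

\section{Introduction}\label{section: intro}

Fix coprime positive integers $q$ and $n$, and write $\Z_n$ for the integers
modulo $n$. Let $\Ec$ be the set of functions $f:\Z_n\to\{0,\ldots,q-1\}$. We
regard $f$ as a multiset in which $z$ has multiplicity $f(z)$, so that the sum
of its elements is
\[ \sigma(f):=\sum_{z\in\Z_n} z\,f(z)\ \in\ \Z_n. \]
We compare two sets:
\begin{itemize}
\item the set $\Nc$ of \emph{necklaces}, that is, rotation classes of words of
length $n$ over an alphabet of $q$ colors;
\item the set $\Fc:=\{f\in\Ec \mid \sigma(f)=0\}$ of \emph{zero-sum multisets}.
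\end{itemize}

For $q=2$, the equality $|\Nc|=|\Fc|$ appears in Stanley's
book~\cite[Exercise~1.105]{Sta12}. Chan~\cite{Cha19} generalized it as follows.

\begin{theorem}[Chan]\label{theorem: count}
For coprime positive integers $q$ and $n$, in the notation of
Definition~\ref{definition: cosets},
\[ |\Nc|=|\Fc|=\sum_{I\subseteq\{1,\ldots,m\}}
   \frac{\gcd(n,(s_i)_{i\in I})}{n}\,\prod_{i\in I}(q^{\ell_i}-1). \]
\end{theorem}

Chan proves this first for prime powers $q$, and reaches the other values by
polynomial interpolation and Dirichlet's theorem on primes. Li and
Yu~\cite{LY19} later obtained $|\Nc|=|\Fc|$ from a sieve and character sums. We
use the classical tools, roots of unity and Burnside's lemma, and observe that a
single sum gives all three expressions for all $q$.

Stanley asked for a bijection when $q=2$, and the main result of~\cite{Cha19} is
an explicit bijection for every prime power $q$. Chan describes a multiset by
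base-$q$ integers $y_1,\ldots,y_m$, and a word by its values in $m$ finite
fields. He then builds a bijection from all words to all of $\Ec$ under which
every necklace meets $\Fc$ once. This requires specially normalized generators
of the fields and, for each subset of $\{1,\ldots,m\}$, an auxiliary group
automorphism, constructed one prime factor of $n$ at a time. Each discrete
logarithm is split into two parts, which are recombined after one of them has
passed through the automorphism. Finally, $\sigma$ is followed along the
rotations of a word.

We keep Chan's two systems of coordinates and dispense with the construction
that follows them. We send a multiset to the necklace of the word whose nonzero
values are
\[ g_i^{\lfloor y_i/r_i\rfloor}. \]
Here $g_i$ is any generator of the multiplicative group of the $i$-th field, and
the $r_i$ are the successive indices in a chain of subgroups of $\Z_n$. Rounding
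down loses nothing, because the condition $\sigma(f)=0$ determines the
remainders. The rounded exponents fill out a box, and this box lists each of the
relevant necklaces once. These two observations are the whole proof. In
particular, we never need to relate $\sigma$ to rotation.

\begin{theorem}\label{theorem: bijection}
If $q$ is a prime power coprime to $n$, then the map $\Theta:\Fc\to\Nc$ of
Definition~\ref{definition: bijection} is a bijection.
\end{theorem}

The map $\Theta$ replaces Chan's map, and we do not claim that the two are
mutually inverse. It matches the same blocks $\Fc_I$ and $\Nc_I$ as his does
(Definition~\ref{definition: blocks}). Its inverse is explicit, and the proof
does not use Theorem~\ref{theorem: count}.

Li and Zhou~\cite{LZ25} extended Chan's construction, automorphisms included, to
all $q$ coprime to $n$ by writing multiplicities in a mixed radix. With their
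device, our proof extends in one paragraph. It also handles nonzero sums. The
\emph{co-period} of a necklace is $n$ divided by the number of words in it.

\begin{theorem}\label{theorem: general}
For coprime positive integers $q$ and $n$ and any integer $b$, the construction
of \S\ref{section: general} is a bijection from
$\{f\in\Ec\mid\sigma(f)=b \bmod n\}$ to the set of necklaces in $\Nc$ whose
co-period divides $b$. For $b=0$ it is a bijection from $\Fc$ to $\Nc$.
\end{theorem}

The numerical relation between subset sums and co-periods is due to
Dougherty-Bliss and Elizalde~\cite{DE26}, who proved it with generating
functions.

We set up the coordinates in \S\ref{section: preliminaries}. The three theorems
are proved in \S\ref{section: count}, \S\ref{section: bijection} and
\S\ref{section: general}, and \S\ref{section: open} records two problems that our
method leaves open.

\section{Preliminaries}\label{section: preliminaries}

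The two changes of coordinates in this section are those used in~\cite{Cha19}.
The first is base-$q$ expansion and the second is the discrete Fourier
transform. We prove what we need about both.

\begin{definition}\label{definition: cosets}
The \emph{cyclotomic cosets} $S_1,\ldots,S_m$ are the cycles of the permutation
$z\mapsto qz$ of $\Z_n$, listed in any order. Choose $s_i\in S_i$, and put
\[ \ell_i:=|S_i|,\qquad M_i:=q^{\ell_i}-1,\qquad
   d_i:=\text{the additive order of $s_i$ in $\Z_n$}. \]
\end{definition}

Since $q^{\ell_i}s_i=s_i$, we have $M_is_i=0$. In other words, $d_i$ divides
$M_i$.

\begin{lemma}\label{lemma: digits}
For $f\in\Ec$, let $y_i=y_i(f):=\sum_{j=0}^{\ell_i-1}q^jf(q^js_i)$. Then
$f\mapsto(y_1,\ldots,y_m)$ is a bijection from $\Ec$ to
$\prod_{i=1}^m\{0,\ldots,M_i\}$, and $\sigma(f)=\sum_{i=1}^m s_iy_i$.
\end{lemma}

\begin{proof}
The values of $f$ on $S_i$ are the $\ell_i$ digits of $y_i$ in base $q$, and
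$\sum_{z\in S_i}zf(z)=s_iy_i$.
\end{proof}

For the rest of this section, let $q$ be a prime power. Take $\F_q$ as the set
of colors, and identify the word $a_0\cdots a_{n-1}$ with
$\alpha=\sum_k a_kX^k$ in $\F_q[X]/(X^n-1)$. Rotation is then multiplication by
$X$. As $\gcd(q,n)=1$, the algebraic closure of $\F_q$ contains an element
$\omega$ of order $n$. Let $K_i$ be its subfield with $M_i+1=q^{\ell_i}$
elements, and let $\omega_i:=\omega^{s_i}$. The order of $\omega_i$ is $d_i$,
which divides $M_i$, so $\omega_i\in K_i^\times$.

\begin{lemma}\label{lemma: values}
The map $\alpha\mapsto(\alpha_1,\ldots,\alpha_m)$, where
$\alpha_i:=\alpha(\omega_i)$, is a bijection from the set of words to
$\prod_{i=1}^mK_i$. Rotating $\alpha$ multiplies $\alpha_i$ by $\omega_i$.
\end{lemma}

\begin{proof}
Let $\Tr_i(v):=\sum_{j=0}^{\ell_i-1}v^{q^j}$ be the trace from $K_i$ to $\F_q$.
Fourier inversion and the identity $\alpha(\omega^{qz})=\alpha(\omega^z)^q$ give
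\begin{equation}\label{equation: inversion}
a_k=\frac1n\sum_{z\in\Z_n}\alpha(\omega^z)\,\omega^{-kz}
   =\frac1n\sum_{i=1}^m\Tr_i\bigl(\alpha_i\,\omega_i^{-k}\bigr).
\end{equation}
So the map is injective, and both sets have $q^n$ elements. The last assertion
holds because $(X\alpha)(\omega_i)=\omega_i\,\alpha(\omega_i)$.
\end{proof}

\begin{example}\label{example: coordinates}
Take $q=3$ and $n=4$, with cosets $\{0\},\{2\},\{1,3\}$ and
$(s_1,s_2,s_3)=(0,2,1)$. Then $(M_1,M_2,M_3)=(2,2,8)$ and
\[ (y_1,y_2,y_3)=\bigl(f(0),\,f(2),\,f(1)+3f(3)\bigr),\qquad
   \sigma(f)=2y_2+y_3 \bmod 4. \]
The fields are $K_1=K_2=\F_3$ and $K_3=\F_3(\omega)$, where $\omega^2=-1$. A word
$\alpha$ has coordinates $(\alpha(1),\alpha(-1),\alpha(\omega))$.
\end{example}

\section{Proof of Theorem~\ref{theorem: count}}\label{section: count}

Here $q$ is any positive integer coprime to $n$, and only
Lemma~\ref{lemma: digits} is needed.

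\begin{proof}[Proof of Theorem~\ref{theorem: count}]
Let $\zeta\in\mathbb C$ be a primitive $n$-th root of unity. For $k\in\Z_n$, let
$J_k:=\{i\mid ks_i=0\}$. Since $M_is_i=0$, the geometric sum
$\sum_{y=0}^{M_i}\zeta^{ks_iy}$ equals $q^{\ell_i}$ if $i\in J_k$, and equals $1$
otherwise. Hence Lemma~\ref{lemma: digits} gives
\[ |\Fc|=\frac1n\sum_{k\in\Z_n}\sum_{f\in\Ec}\zeta^{k\sigma(f)}
        =\frac1n\sum_{k\in\Z_n}\ \prod_{i\in J_k}q^{\ell_i}. \]
We read the last product in two ways. First, the cosets $S_i$ with $i\in J_k$
partition $\{z\in\Z_n\mid kz=0\}$, so the product is $q^{\gcd(n,k)}$. This is the
number of words fixed by $k$ rotations, so $|\Fc|=|\Nc|$ by Burnside's lemma.
Second, the product expands as
$\sum_{I\subseteq J_k}\prod_{i\in I}(q^{\ell_i}-1)$. A given $I$ is contained in
$J_k$ for exactly $\gcd(n,(s_i)_{i\in I})$ values of $k$, and the formula
follows.
\end{proof}

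\section{Proof of Theorem~\ref{theorem: bijection}}\label{section: bijection}

Let $q$ be a prime power, and fix any generator $g_i$ of each cyclic group
$K_i^\times$. As in~\cite{Cha19}, we partition $\Fc$ and $\Nc$ into blocks.

\begin{definition}\label{definition: blocks}
For $I\subseteq\{1,\ldots,m\}$, let $\Fc_I$ consist of the $f\in\Fc$ with
$\{i\mid y_i(f)\neq M_i\}=I$. Let $\Nc_I$ consist of the necklaces whose words
$\alpha$ satisfy $\{i\mid\alpha_i\neq0\}=I$.
\end{definition}

We fix $I$ and index both blocks by one box.

\begin{definition}\label{definition: box}
For $0\le i\le m$, let $H_i$ be the subgroup of $\Z_n$ generated by
$\{s_j\mid j\in I,\ j\le i\}$, and let $e_i:=|H_i|$. Put
\[ r_i:=e_i/e_{i-1}\quad(i\in I),\qquad
   B_I:=\prod_{i\in I}\{0,1,\ldots,M_i/r_i-1\}. \]
\end{definition}

Since $\Z_n$ is cyclic, $e_i=\lcm\{d_j\mid j\in I,\ j\le i\}$, the empty lcm
being $1$. Therefore, for $i\in I$,
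\begin{equation}\label{equation: order}
r_i=\frac{d_i}{\gcd(d_i,e_{i-1})}
   =\text{the order of $\omega_i^{e_{i-1}}$ in $K_i^\times$}.
\end{equation}
In particular, $M_i/r_i$ is an integer. The box $B_\varnothing$ is a single
point.

\begin{lemma}\label{lemma: multisets}
The map $f\mapsto(\lfloor y_i(f)/r_i\rfloor)_{i\in I}$ is a bijection from
$\Fc_I$ to $B_I$.
\end{lemma}

\begin{proof}
For $i\in I$, the integers $0\le y_i<M_i$ are exactly the numbers $r_ix_i+c_i$
with $0\le x_i<M_i/r_i$ and $0\le c_i<r_i$. For $i\notin I$, the coordinate
$y_i=M_i$ contributes $M_is_i=0$ to $\sigma$. So by Lemma~\ref{lemma: digits},
the preimages of $x\in B_I$ correspond to the solutions of
\begin{equation}\label{equation: remainders}
\sum_{i\in I}c_is_i=-\sum_{i\in I}r_ix_is_i,\qquad 0\le c_i<r_i.
\end{equation}
The right side lies in $H_m$. For $i\in I$, the group $H_i/H_{i-1}$ has order
$r_i$ and is generated by $s_i$, so each element of $H_i$ is uniquely $c_is_i+h$
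with $0\le c_i<r_i$ and $h\in H_{i-1}$. For $i\notin I$ we have $H_i=H_{i-1}$.
Descending from $H_m$ to $H_0=\{0\}$, we find exactly one solution.
\end{proof}

For $x\in B_I$, let $w(x)$ be the word whose $i$-th coordinate in
Lemma~\ref{lemma: values} is $g_i^{x_i}$ if $i\in I$, and $0$ otherwise.
Distinct points $x$ give distinct words. The next lemma is the usual
coordinate-by-coordinate choice of coset representatives in a product of cyclic
groups. See~\cite[\S3.2]{ZLW24} for another use of it, and
compare~\cite{TAS71} on the rotation classes of cyclic codes.

\begin{lemma}\label{lemma: necklaces}
The map sending $x$ to the necklace of $w(x)$ is a bijection from $B_I$ to
$\Nc_I$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a word of a necklace in $\Nc_I$. Call $k\in\Z$ \emph{$i$-good} if
\[ \omega_j^k\alpha_j\in T_j:=\{g_j^x\mid 0\le x<M_j/r_j\}
   \qquad\text{for all $j\in I$ with $j\le i$}. \]
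We show by induction that the $i$-good integers form exactly one residue class
modulo $e_i$. This is clear for $i=0$, and nothing changes at a step
$i\notin I$. Let $i\in I$, and let the $(i-1)$-good integers be $k_0+te_{i-1}$
with $t\in\Z$. By~\eqref{equation: order}, as $t$ runs through the residues
modulo $r_i$, the element $\omega_i^{k_0+te_{i-1}}\alpha_i$ runs once through a
coset of the subgroup of order $r_i$ in $K_i^\times$. That subgroup is generated
by $g_i^{M_i/r_i}$, so each of its cosets meets $T_i$ exactly once. Thus exactly
one class of $t$ modulo $r_i$ works, and it gives one class of $k$ modulo
$r_ie_{i-1}=e_i$.

Rotating $\alpha$ by $k$ gives a word $w(x)$ with $x\in B_I$ if and only if $k$
is $m$-good. All such $k$ give the same word, because $\omega_i^{e_m}=1$ for
$i\in I$. So the necklace contains $w(x)$ for exactly one $x\in B_I$.
\end{proof}

\begin{definition}\label{definition: bijection}
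For $f\in\Fc$, let $I$ be the set with $f\in\Fc_I$. Define $\Theta(f)$ to be the
necklace of $w(x)$, where $x_i=\lfloor y_i(f)/r_i\rfloor$ for $i\in I$.
By~\eqref{equation: inversion}, its beads are
\[ a_k=\frac1n\sum_{i\in I}
   \Tr_i\Bigl(g_i^{\lfloor y_i(f)/r_i\rfloor}\,\omega^{-ks_i}\Bigr)
   \qquad(0\le k<n). \]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{theorem: bijection}]
On each block, $\Theta$ is the composite $\Fc_I\to B_I\to\Nc_I$ of the bijections
in Lemmas~\ref{lemma: multisets} and~\ref{lemma: necklaces}.
\end{proof}

To invert $\Theta$, take the word of the necklace whose exponent vector $x$ lies
in $B_I$, and restore the remainders from~\eqref{equation: remainders}.

\begin{example}\label{example: bijection}
In Example~\ref{example: coordinates}, choose $g_1=g_2=2$ and $g_3=1+\omega$. The
zero-sum multiset $\{0,2,3,3\}$ has $y=(1,1,6)$, so $I=\{1,2,3\}$. The groups
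$H_1,H_2,H_3$ have orders $1,2,4$. Hence $r=(1,2,2)$ and $x=(1,0,3)$. The word
$w(x)$ has coordinates $(2,1,(1+\omega)^3)$, so it is $2+2X+X^2$, and the image
of the multiset is the necklace of $2210$.

In the other direction, the four words of this necklace have exponent vectors
\[ (1,0,3),\quad(1,1,1),\quad(1,0,7),\quad(1,1,5). \]
Only the first lies in $B_I=\{0,1\}\times\{0\}\times\{0,1,2,3\}$. So
$y=(1,c_2,6+c_3)$ with $c_2,c_3\in\{0,1\}$, and $2y_2+y_3\equiv0\pmod 4$ forces
$c_3=0$ and then $c_2=1$.
\end{example}

\section{Proof of Theorem~\ref{theorem: general}}\label{section: general}

Lemmas~\ref{lemma: multisets} and~\ref{lemma: necklaces} use only the following
properties of the coordinates.
\begin{enumerate}[label=\textnormal{(P\arabic*)}]
\item\label{P1} $\Ec$ is identified with $\prod_i\{0,\ldots,M_i\}$, and
$\sigma=\sum_is_iy_i$.
\item\label{P2} The set of words is identified with a product $\prod_iK_i$ of
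fields of orders $M_i+1$, and rotation multiplies the $i$-th coordinate by
$\omega_i\in K_i^\times$.
\item\label{P3} The elements $s_i\in\Z_n$ and $\omega_i\in K_i^\times$ have the
same order $d_i$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{theorem: general}]
Write $q=q_1\cdots q_t$ as a product of prime powers, and put
$u_j:=q_1\cdots q_{j-1}$. Following~\cite{LZ25}, write $f\in\Ec$ uniquely as
$\sum_ju_jf_j$ with $f_j:\Z_n\to\{0,\ldots,q_j-1\}$, so that
$\sigma(f)=\sum_ju_j\sigma(f_j)$. Take $\F_{q_1}\times\cdots\times\F_{q_t}$ as
the set of colors, so that a word is a tuple of $t$ words rotated together. Apply
Lemmas~\ref{lemma: digits} and~\ref{lemma: values} to each $q_j$, concatenate the
lists of coordinates, and multiply the weights $s_i$ that come from $q_j$ by
$u_j$. This gives \ref{P1} and \ref{P2}, and \ref{P3} holds because $u_j$ is a
unit modulo $n$. The bijections $\Fc_I\to B_I\to\Nc_I$ now settle the case $b=0$.

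For general $b$, fix $I$. A word of a necklace in $\Nc_I$ is fixed by $k$
rotations if and only if $d_i\mid k$ for all $i\in I$. So all these necklaces
have co-period $n/e_m$, and this divides $b$ if and only if $b\bmod n$ lies in
$H_m$. Now define $\Fc_I$ with the condition $\sigma(f)=b$ in place of
$\sigma(f)=0$. The only effect is to add $b$ to the right side
of~\eqref{equation: remainders}. If $b\in H_m$, there is still exactly one
solution, and $\Fc_I\to B_I\to\Nc_I$ is again a bijection. If $b\notin H_m$,
there is none, and $\Fc_I$ is empty. Taking the union over $I$ completes the
proof.
\end{proof}

\section{Remaining bijective problems}\label{section: open}

\begin{enumerate}
\item For $q=2$, Chan~\cite[\S5]{Cha19} asks for a bijection that takes
$k$-element subsets to necklaces with $k$ black beads; see
also~\cite[Problem~2.2]{DE26}. The map $\Theta$ does not do this. For $n=3$ it
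sends $\{1,2\}$ to the constant necklace $111$.

\item Inverting $\Theta$ involves discrete logarithms, as does computing Chan's
map. Is there an equally short bijection, valid for all coprime $q$ and $n$, that
makes no use of finite fields?
\end{enumerate}

\end{document}
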